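# Quantum CEO Problem Under Logarithmic and Quadratic Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Chief Executive Officer (CEO) problem with quantum observations. Each of $K$ agents holds a quantum system whose state depends on a remote classical source. It measures long blocks of such systems collectively and sends a classical message over a rate-limited link. Under logarithmic loss, we give a single-letter rate-distortion region for arbitrary finite-dimensional states. For a vector Gaussian source that displaces multimode Gaussian states, we find the region explicitly and show that compressed Gaussian measurements attain all of it. The converse matches an arbitrary measurement with the Gaussian measurement of equal Fisher information, and proves that the latter wastes no more rate. We also determine the region under a determinant constraint on the error matrix and, for phase-insensitive sensors, under mean square error. Heterodyne detection followed by optimal classical coding can need a sum rate that is larger by an arbitrarily large factor.

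## I. Introduction

Figure 1 shows the model. A source $X$ influences $K$ separate quantum systems, such as the optical fields at $K$ receivers. The agents who hold them have only classical links to a central unit, which estimates $X$. Each agent must therefore decide both what to measure and what to report.

```
         ┌──► A_1^n ──► measurement 1 ── rate R_1 ──┐
 X^n ────┤     ...                                  ├──► CEO ──► estimate of X^n
         └──► A_K^n ──► measurement K ── rate R_K ──┘
```
*Fig. 1. The quantum CEO problem.*

With classical observations, Oohama [2] and Prabhakaran *et al.* [3] solved the scalar quadratic Gaussian case. Courtade and Weissman [4] solved the discrete case under logarithmic loss, where the decoder outputs a distribution $\hat x$ and pays $\log(1/\hat x(X))$. Uğur, Estella Aguerri and Zaidi [1] solved the vector Gaussian case under that loss, building on Ekrem and Ulukus [5]. Their idea is to attach one matrix $\Omega_k$ to each encoder. This matrix bounds the rate that the encoder spends on its own noise, and it also equals the encoder's contribution to the Fisher information about $X$. Fisher information adds over encoders, so one choice of matrices controls all subsets of encoders at once.

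With quantum observations, the single-encoder coding problem is understood through Winter's measurement compression theorem [6] and the work of Datta *et al.* [7]. Atif, Heidari and Pradhan [8] studied distributed quantum-to-classical compression and obtained a Berger-Tung type inner bound. The optimal region is open in general. To our knowledge, no matching single-letter converse was known for the CEO model with noncommuting states.

The main contribution of this paper is such a converse, together with its explicit evaluation for Gaussian states. The argument of [1] does not apply as it stands. It defines $\Omega_k$ through the error in estimating the agent's observation given $X$, and a quantum agent has no observation before it measures. We define $\Omega_k$ directly as a Fisher information matrix. We then replace the maximum-entropy step of [1] by a new extremal inequality, Proposition 2.

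For one system, much is known about Gaussian optimality. Examples include rate-limited optimal transport [9], the Wehrl entropy [10], accessible information and measurement capacity [11], [12], and, recently, the classical capacity of multimode Gaussian channels [13]. Our one-agent cases are close to these results, and we claim no novelty for them. With several agents, the Gaussian substitute for one agent's measurement must remain as good when combined with arbitrary messages from any subset of the others. Matching the Fisher information provides this.

*Notation:* Logarithms are natural, $|M|$ is a determinant, and $\mathcal K=\{1,\dots,K\}$. For $\mathcal S\subseteq\mathcal K$ we write $U_{\mathcal S}=(U_k)_{k\in\mathcal S}$, and $X_{\setminus i}$ is $X^n$ without its $i$th entry. The von Neumann entropy is $S(\cdot)$, relative entropy is $\mathsf D(\cdot\|\cdot)$, and $g(x)=(x+1)\log(x+1)-x\log x$. POVM stands for positive operator-valued measure. We use standard facts on quantum entropy and Gaussian states from [18].

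## II. Problem Formulation

Given $X=x$, the systems $A_1,\dots,A_K$ are in the product state $\rho_{1,x}\otimes\cdots\otimes\rho_{K,x}$. We treat two models.

In the *finite model*, $X$ takes finitely many values, each $A_k$ is finite-dimensional, and the states are arbitrary. There, $h$ denotes Shannon entropy and densities are probability mass functions.

In the *Gaussian model*, $X\sim\mathcal N(0,\Sigma)$ in $\mathbb R^{n_x}$ with $\Sigma\succ0$, and $A_k$ consists of $m_k$ bosonic modes. The quadratures $\hat z$ of such a system satisfy $[\hat z_j,\hat z_l]=\mathrm i\Delta_{jl}$, where $\Delta$ is the standard symplectic matrix. For a real symmetric $\gamma$, put
$$\gamma^{(\tau)}=\gamma+\tfrac{\mathrm i\tau}{2}\Delta,\qquad -1\le\tau\le1 .$$
If $\gamma^{(1)}\succeq0$, the Gaussian state $\rho_{\gamma,z}$ is defined by $\operatorname{tr}\rho_{\gamma,z}e^{\mathrm iv^T\hat z}=e^{\mathrm iv^Tz-v^T\gamma v/2}$. In that case $\gamma^{(\tau)}\succ0$ for $|\tau|<1$. We assume
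$$\rho_{k,x}=\rho_{\sigma_k,H_kx},$$
with arbitrary covariance matrices $\sigma_k$ and real matrices $H_k$. The average state of $A_k$ then has covariance $\alpha_k=\sigma_k+H_k\Sigma H_k^T$.

In both models the agents receive $n$ independent copies of the whole system.

**Definition 1.** A code of length $n$ consists of one POVM on each $A_k^n$, with outcome $J_k\in\{1,\dots,L_k\}$, and a decoder that maps $J_{\mathcal K}$ to densities $\hat x_1,\dots,\hat x_n$.

**Definition 2.** A tuple $(R_1,\dots,R_K,D)$ is achievable if some code has $\frac1n\log L_k\le R_k$ for all $k$ and
$$\frac1n\sum_{i=1}^n\mathbb E\log\frac1{\hat x_i(X_i)}\le D .$$
The region $\mathcal{RD}^\star_{\rm L}$ is the closure of the set of achievable tuples.

Rates are nonnegative throughout.

## III. Quantum CEO Problem Under Logarithmic Loss

### A. Rate-Distortion Region

Fix an agent, and let $A'$ purify its average state $\rho=\mathbb E\rho_X$. A measurement of $A$ with outcome $U$ leaves $A'$ in a conditional state $\omega_U$. Its information gain is
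$$I(U;A')=S(\rho)-\mathbb E\,S(\omega_U)=\mathbb E\,\mathsf D(\omega_U\|\mathbb E\,\omega_U).$$
This does not depend on the purification. For a finite POVM $\{M_u\}$, the state $\omega_u$ is proportional to $\sqrt\rho M_u\sqrt\rho$ up to transposition.

**Definition 3.** The *excess rate* of the measurement is
$$r(U)=I(U;A')-I(U;X).$$
A *randomized measurement* draws an independent variable $Q$, applies a POVM $M(Q)$, and outputs $(Q,U)$. Its excess rate $r(Q,U)$ is the average of the excess rates of the $M(q)$.

We write $r_k$ for the excess rate at agent $k$. For a classical observation $Y$, it equals $I(U;Y|X)$.

**Proposition 1.** *In the finite model, $\mathcal{RD}^\star_{\rm L}$ is the closure of the set of tuples that satisfy*
$$D+\sum_{k\in\mathcal S}R_k\ \ge\ \sum_{k\in\mathcal S}r_k(Q,U_k)+h(X|U_{\mathcal S^c},Q)\quad\text{for all }\mathcal S\subseteq\mathcal K,\tag{1}$$
*for some finite $Q$ independent of $X$ and some finite POVMs $M_k(Q)$ on single copies of $A_k$, with outcomes $U_k$.*

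*Proof.* The converse is in Section V-D and the direct part is in Section III-B. ∎

For the Gaussian model we need the following objects.

**Definition 4.** Let $\mathcal F_k$ be the set of real symmetric $\Omega\succeq0$ with $\Omega\,\sigma_k^{(1)}\,\Omega\preceq\Omega$. For $|\tau|<1$ and $\Omega\in\mathcal F_k$, let
$$\Gamma_k(\tau)=\sigma_k^{(-\tau)}-\frac{1-\tau^2}{4}\,\Delta^T\big(\alpha_k^{(\tau)}\big)^{-1}\Delta,$$
$$\varphi_k(\Omega)=\frac14\int_{-1}^1\log\frac1{|I-\Omega\,\Gamma_k(\tau)|}\,d\tau .\tag{2}$$
For $\mathcal T\subseteq\mathcal K$ and given $\Omega_k\in\mathcal F_k$, let
$$E_{\mathcal T}=\Big(\Sigma^{-1}+\sum_{k\in\mathcal T}H_k^T\Omega_kH_k\Big)^{-1}.$$

The condition $\Omega\in\mathcal F_k$ is the existence condition [18, Ch. 12] for the Gaussian POVM $\Lambda_\Omega$ with
$$\int e^{\mathrm it^Ty}\Lambda_\Omega(dy)=e^{\mathrm it^T\Omega\hat z}\,e^{-t^T(\Omega-\Omega\sigma_k\Omega)t/2}.\tag{3}$$
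On the state $\rho_{\sigma_k,z}$, its outcome has law $\mathcal N(\Omega z,\Omega)$. Homodyne and heterodyne detection are special cases. Lemma 3 below shows that the excess rate of $\Lambda_\Omega$ is $\varphi_k(\Omega)$.

**Theorem 1.** *In the Gaussian model, $(R_1,\dots,R_K,D)\in\mathcal{RD}^\star_{\rm L}$ if and only if there are $\Omega_k\in\mathcal F_k$ such that*
$$D+\sum_{k\in\mathcal S}R_k\ \ge\ \sum_{k\in\mathcal S}\varphi_k(\Omega_k)+\frac12\log\big|2\pi e\,E_{\mathcal S^c}\big|\quad\text{for all }\mathcal S\subseteq\mathcal K.\tag{4}$$

*Proof.* The converse is in Section V-D and the direct part is in Section III-B. ∎

The converse rests on the next inequality, stated for one agent with its index dropped.

**Proposition 2.** *Consider a randomized measurement $\{M_u(q)\}$, where $u$ ranges over a finite set and $M_u(q)\succeq\epsilon I$ for some $\epsilon>0$ and all $u,q$. Put*
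$$p_u(z,q)=\operatorname{tr}\rho_{\sigma,z}M_u(q),\qquad \xi_u=\nabla_z\log p_u,\qquad F(z,q)=\sum_up_u\,\xi_u\xi_u^T,$$
*and let $\Omega=\mathbb E\,F(HX,Q)$. Then $\Omega\in\mathcal F$ and $r(Q,U)\ge\varphi(\Omega)$.*

*Proof.* See Section V-C. ∎

**Remark 1.** Formally setting $\Delta=0$ gives $\Gamma_k=\sigma_k$ and $\mathcal F_k=\{0\preceq\Omega\preceq\sigma_k^{-1}\}$. Then (4) becomes the real-valued form of [1, Theorem 1].

**Remark 2.** Two features have no classical counterpart. First, $\varphi_k$ is bounded on $\mathcal F_k$, so the best distortion possible with unlimited links is already reached at finite rates. Second, the effective noise $\Gamma_k$ depends on the source covariance, through $\alpha_k$.

### B. Gaussian Measurements Exhaust the Berger-Tung Region

The direct parts combine measurement compression with binning, as in [8]. We need a version with $K$ agents and infinite-dimensional systems.

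**Proposition 3.** *In the finite model, let $(Q,U_{\mathcal K})$ be as in Proposition 1. In the Gaussian model, let $Q$ be constant and let $U_k$ be the outcome of $\Lambda_{\Omega_k}$. Suppose that*
$$\sum_{k\in\mathcal S}R_k\ \ge\ \sum_{k\in\mathcal S}r_k(Q,U_k)+I(X;U_{\mathcal S}|U_{\mathcal S^c},Q)\quad\text{for all }\mathcal S\subseteq\mathcal K.\tag{5}$$
*Then $(R_1,\dots,R_K,h(X|U_{\mathcal K},Q))\in\mathcal{RD}^\star_{\rm L}$. In the Gaussian model, the same codes estimate $X$ with average error covariance arbitrarily close to $E_{\mathcal K}$.*

*Proof.* See Section V-E. ∎

To pass from (1) to (5) we weaken the measurements, adapting a standard step for the scalar CEO problem [2], [3]. For $t\in[0,1]^K$, define $U_k(t_k)$ as follows.

- In the finite model, agent $k$ measures with probability $t_k$ and otherwise outputs an erasure symbol.
- In the Gaussian model, agent $k$ uses $\Lambda_{t_k\Omega_k}$.

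In both cases $U_k(0)$ is constant and all terms of (1) are continuous in $t$. Also, $r_k$ is nondecreasing in $t_k$: it is linear in the finite model, and Lemma 3 covers the Gaussian model.

**Lemma 1.** *If a tuple satisfies (1), then for some $t$ the measurements $U_k(t_k)$ satisfy (5) and $D\ge h(X|U_{\mathcal K}(t),Q)$.*

*Proof.* Among the $t$ for which (1) holds, choose one that minimizes $\sum_kt_k$. Put
$$f(\mathcal S)=\sum_{k\in\mathcal S}(r_k-R_k)+h(X|U_{\mathcal S^c},Q)\le D .$$
If $f(\emptyset)=D$, then (1) is exactly (5). So suppose that $f(\emptyset)<D$.

The $U_k$ are independent given $(X,Q)$, so $\mathcal T\mapsto I(X;U_{\mathcal T}|Q)$ is submodular and $f$ is supermodular. Hence the tight sets, those with $f(\mathcal S)=D$, are closed under intersection. Let $\mathcal S_0$ be their intersection, or $\mathcal K$ if there are none.

Suppose some $k\in\mathcal S_0$ had $t_k>0$, and lower $t_k$ slightly. For $\mathcal S\ni k$ this does not increase $f(\mathcal S)$, and every $\mathcal S\not\ni k$ has slack. This contradicts minimality, so $t_k=0$ on $\mathcal S_0$.

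It follows that $f(\mathcal S_0)\le f(\emptyset)<D$. Hence there is no tight set, $\mathcal S_0=\mathcal K$ and $t=0$. In that case (5) is trivial. ∎

Lemma 1 and Proposition 3 prove the direct part of Proposition 1. For the measurements $\Lambda_{\Omega_k}$ we have $r_k=\varphi_k(\Omega_k)$ and $h(X|U_{\mathcal T})=\frac12\log|2\pi eE_{\mathcal T}|$, so (4) is an instance of (1). The direct part of Theorem 1 follows, and it needs no time-sharing.

## IV. Quadratic Quantum Gaussian CEO Problem

Now let the decoder output point estimates $\hat X_i$, with error matrix
$$E^{(n)}=\frac1n\sum_{i=1}^n\mathbb E\,(X_i-\hat X_i)(X_i-\hat X_i)^T .$$

**Definition 5.** The region $\mathcal{RD}^\star_{\rm Q}$ is the closure of the set of $(R_1,\dots,R_K,d)$ for which some code has $\frac1n\log L_k\le R_k$ for all $k$ and $|E^{(n)}|\le d$.

**Theorem 2.** *For $d>0$, $(R_1,\dots,R_K,d)\in\mathcal{RD}^\star_{\rm Q}$ if and only if there are $\Omega_k\in\mathcal F_k$ such that*
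$$\sum_{k\in\mathcal S}R_k\ \ge\ \sum_{k\in\mathcal S}\varphi_k(\Omega_k)+\frac12\log\frac{|E_{\mathcal S^c}|}{d}\quad\text{for all }\mathcal S\subseteq\mathcal K.$$

For $n_x=1$ this solves the mean square error problem. The same can be done for a complex amplitude $X\sim\mathcal{CN}(0,P)$. Let agent $k$ hold one thermal mode with mean photon number $N_k$, displaced by $\sqrt{\eta_k}X$ with $\eta_k>0$. Put $\bar N_k=N_k+\eta_kP$.

**Corollary 1.** *In this model, mean square error $d>0$ is achievable, up to closure, if and only if there are $w_k\in[0,1/(N_k+1)]$ such that, for all $\mathcal S\subseteq\mathcal K$,*
$$\sum_{k\in\mathcal S}R_k\ \ge\ \sum_{k\in\mathcal S}\phi_k(w_k)+\log\frac1d-\log\Big(\frac1P+\sum_{k\in\mathcal S^c}\eta_kw_k\Big),\tag{6}$$
*where*
$$\phi_k(w)=g(\bar N_k)-g\!\left(\bar N_k\,\frac{1-(N_k+1)w}{1+\eta_kPw}\right)-\log(1+\eta_kPw).$$
*For identical agents and $d<P$, the minimum sum rate converges as $K\to\infty$ to*
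$$\log\frac Pd+\frac{\bar\Gamma}{\eta}\Big(\frac1d-\frac1P\Big),\qquad \bar\Gamma=\bar N(\bar N+1)\log\Big(1+\frac1{\bar N}\Big)-\eta P .\tag{7}$$

*Proof of Theorem 2 and Corollary 1.* See Section V-F. ∎

**Remark 3.** If every agent heterodynes each mode first, the problem becomes classical with noise variances $N_k+1$. By [1]–[3], its region is (6) with $\phi_k(w)$ replaced by $-\log(1-(N_k+1)w)$, and (7) holds with $N+1$ in place of $\bar\Gamma$. For $N=0$, we have $\bar\Gamma\to0$ as $\eta P\to0$. The ratio of the two limiting sum rates tends to $1/\bar\Gamma$ as $d\to0$, so it is unbounded.

**Remark 4.** The results assume that the systems are independent given $X$, and that there is no shared entanglement or feedback. A general matrix constraint on $E^{(n)}$ is not treated.

## V. Proofs

### A. Properties of the Excess Rate

Fix one agent. In both models $S(\rho)<\infty$. For every Borel set $B$ we have $\mathbb E[1_B(X)\rho_X]\preceq\rho$. Hence there is a POVM $\mathsf N$ on $A'$ whose outcome has the law of $X$ and which leaves $A$ in the state $\rho_X$. We may therefore regard $X$ as the result of measuring $A'$.

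**Lemma 2.**

*(a) If $T$ is a finite-valued function of a measurement outcome $U$, then $r(U)\ge r(T)\ge0$.*

*(b) Let $U$ be the outcome of a finite POVM on $A^n$, with excess rate $r(U)$ relative to $X^n$. Then*
$$r(U)\ge\sum_{i=1}^nr(X_{\setminus i},U).$$
*Here $(X_{\setminus i},U)$ is viewed as a randomized measurement of $A_i$: draw $X_{\setminus i}$, prepare the other systems accordingly, and apply the POVM.*

*Proof.* (a) Given $T=t$, the states $\omega_U$ average to $\omega_t$. The Holevo bound for $\mathsf N$ gives
$$I(U;X|T=t)\le S(\omega_t)-\mathbb E[S(\omega_U)|T=t].$$
Averaging over $t$ yields $I(U;X)-I(T;X)\le I(U;A')-I(T;A')$, that is, $r(T)\le r(U)$. Taking $T$ constant shows that every excess rate is nonnegative.

(b) First let $X$ be finite. Apply to each $A_i'$ the isometry $\sum_x|x\rangle\otimes\big(|x\rangle\otimes\sqrt{\mathsf N_x}\big)$, and call its two output factors $Z_i$ and $B_i$. Once $B_i$ is discarded, $Z_i$ is the classical variable $X_i$. All entropies below are finite, because $Z_iB_i$ has entropy $S(\rho)$ and $Z_i$ is finite-dimensional.

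The pairs $Z_iB_i$ are in a product state when $U$ is ignored. By strong subadditivity [19],
$$\begin{aligned}r(U)&=I(U;Z^nB^n)-I(U;Z^n)=S(B^n|Z^n)-S(B^n|Z^nU)\\&\ge\sum_i\big[S(B_i|Z^n)-S(B_i|Z^nU)\big]\\&=\sum_i\big[I(U;A_i'X_{\setminus i})-I(U;X^n)\big]\\&=\sum_i\big[I(U;A_i'|X_{\setminus i})-I(U;X_i|X_{\setminus i})\big].\end{aligned}$$
The $i$th term of the last sum is $r(X_{\setminus i},U)$.

For Gaussian $X$, apply this to nested finite dyadic quantizations of $X$. These leave $\rho$ and $I(U;A'^n)$ unchanged. The classical informations are bounded and converge to their unquantized values. Since $x\mapsto\rho_x$ is trace-norm continuous, the POVM induced on $A_i$ converges in norm almost surely. By lower semicontinuity of relative entropy and Fatou's lemma, the lower limit of the quantized version of $I(U;A_i'|X_{\setminus i})$ is at least its unquantized value. The inequality therefore passes to the limit. ∎

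### B. Evaluation for Gaussian Measurements

**Lemma 3.** *The set $\mathcal F$ is compact and convex, and it contains $0$. The measurement $\Lambda_\Omega$ has excess rate $\varphi(\Omega)$. The function $\varphi$ is continuous and convex on $\mathcal F$, and $\varphi(t\Omega)$ is nondecreasing in $t\in[0,1]$.*

*Proof.* For $\Omega\succeq0$, the conditions
$$\Omega\sigma^{(1)}\Omega\preceq\Omega\qquad\text{and}\qquad\sigma^{(1)}\Omega\sigma^{(1)}\preceq\sigma^{(1)}\tag{8}$$
are equivalent, since both say that $(\sigma^{(1)})^{1/2}\Omega^{1/2}$ is a contraction. The second is linear in $\Omega$. The real part of the first gives $\Omega\preceq\sigma^{-1}$. This proves the claims about $\mathcal F$.

Put $\Theta=H\Sigma H^T$. Expanding $\gamma^{(\pm1)}$ around $\gamma^{(\tau)}$ gives
$$\gamma^{(1)}(\gamma^{(\tau)})^{-1}\gamma^{(-1)}=\gamma^{(-\tau)}-\tfrac{1-\tau^2}4\Delta^T(\gamma^{(\tau)})^{-1}\Delta .\tag{9}$$
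Williamson's normal form, a direct sum of blocks $\nu I_2$ with $\nu\ge\frac12$, shows that the left side is positive semidefinite. Since $\alpha\succeq\sigma$, the matrix $\Gamma(\tau)$ dominates the right side at $\gamma=\sigma$, so $\Gamma(\tau)\succeq0$. At $\gamma=\alpha$, both sides equal $\Gamma(\tau)+\Theta$.

The same normal form, together with $g(\nu-\frac12)=1+\int_{\nu-1/2}^{\nu+1/2}\log y\,dy$, gives
$$S(\rho_{\gamma,z})=\frac14\int_{-1}^1\log\big|e\,\gamma^{(\tau)}\big|\,d\tau .\tag{10}$$

Write $\alpha=V\alpha_0V^T$, with $V$ symplectic and $\alpha_0=\bigoplus_j\nu_jI_2$. Purify each normal mode by a two-mode squeezed state. Then $A'$ has covariance $\alpha_0$, and its cross-covariance with $A$ is
$$C=V\bigoplus_j\sqrt{\nu_j^2-\tfrac14}\;\mathrm{diag}(1,-1).$$
A computation on each block gives
$$C(\alpha_0^{(\tau)})^{-1}C^T=\alpha^{(1)}(\alpha^{(-\tau)})^{-1}\alpha^{(-1)}=\Gamma(-\tau)+\Theta .$$

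By (3), the outcome $Y$ of $\Lambda_\Omega$ is jointly Gaussian with $A'$. It has covariance $\Omega+\Omega\Theta\Omega$ and cross-covariance $\Omega C$. So $\omega_Y$ is Gaussian with covariance
$$\gamma=\alpha_0-C^T(I+\Omega\Theta)^{-1}\Omega\,C .$$
Sylvester's determinant identity now gives
$$\frac{|\gamma^{(\tau)}|}{|\alpha_0^{(\tau)}|}=\frac{|I-\Omega\,\Gamma(-\tau)|}{|I+\Omega\Theta|}.\tag{11}$$
Since $I(Y;X)=\frac12\log|I+\Omega\Theta|$, equations (10) and (11) yield
$$r(Y)=S(\rho_{\alpha,0})-S(\rho_{\gamma,0})-\tfrac12\log|I+\Omega\Theta|=\varphi(\Omega).\tag{12}$$

The middle expression is continuous in $\Omega$. By (11), $|I-t\Omega\Gamma(\tau)|>0$ for all $t\in[0,1]$. Hence $I-\Gamma^{1/2}\Omega\Gamma^{1/2}\succ0$ on $\mathcal F$. Convexity and monotonicity of $\varphi$ then follow from those of $-\log\det$. ∎

### C. Proof of Proposition 2

The derivatives of $\rho_{\sigma,z}$ in $z$ are nested commutators with quadratures. They are trace class, with norms independent of $z$. Since $p_u\ge\epsilon$, the functions $\xi_u$ and $F$ are bounded and Lipschitz in $z$, uniformly in $q$.

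*Step 1: $\Omega\in\mathcal F$.* This is the Yuen-Lax bound [17]. For bounded $O$,
$$\operatorname{tr}\rho_{\sigma,z}(\hat z-z)O=\sigma^{(1)}\nabla_z\operatorname{tr}\rho_{\sigma,z}O .$$
This is checked directly for $O=e^{\mathrm iv^T\hat z}$, and these operators span a weak-$*$ dense subspace. For a complex vector $c$, put $a=c^\dagger(\hat z-z)$. By Cauchy-Schwarz,
$$|c^\dagger\sigma^{(1)}\nabla p_u|^2\le p_u\operatorname{tr}(\rho_{\sigma,z}\,aM_ua^\dagger).$$
Dividing by $p_u$ and summing over $u$ gives $\sigma^{(1)}F\sigma^{(1)}\preceq\sigma^{(1)}$. Averaging and using (8) shows that $\Omega\in\mathcal F$.

*Step 2: Rotation.* The idea of mixing independent copies comes from [14], [15]. Let $\ell$ be a power of two, and let $G$ be an $\ell\times\ell$ orthogonal matrix with entries $\pm\ell^{-1/2}$. Apply the given measurement independently to $\ell$ copies of $(X,A)$. The outcome $(Q^\ell,U^\ell)$ has excess rate $\ell\,r(Q,U)$.

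Put $\tilde X_j=\sum_iG_{ji}X_i$, and let $\tilde A_j$ be the system with quadratures $\sum_iG_{ji}\hat z_i$. This change of variables is implemented by a unitary. It maps $\bigotimes_i\rho_{\sigma,z_i}$ to $\bigotimes_j\rho_{\sigma,\tilde z_j}$, where $\tilde z_j=\sum_iG_{ji}z_i$. Thus the pairs $(\tilde X_j,\tilde A_j)$ are again independent copies of $(X,A)$, and the excess rate is unchanged.

Apply Lemma 2(b) to the new pairs, for each value of $Q^\ell$, and average. For some $j=j(\ell)$, the resulting randomized measurement of $\tilde A_j$ satisfies
$$r(Q^\ell,\tilde X_{\setminus j},U^\ell)\le r(Q,U).\tag{13}$$

*Step 3: The score statistic.* We show that this measurement contains an approximation of $\Lambda_\Omega$, in the spirit of local asymptotic normality [16]. Put
$$s_i=\sqrt\ell\,G_{ji}\in\{\pm1\},\qquad X_i^\perp=X_i-s_i\tilde X_j/\sqrt\ell .$$
Each $X_i^\perp$ depends only on $\tilde X_{\setminus j}$. Hence
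$$T_\ell=\frac1{\sqrt\ell}\sum_{i=1}^\ell s_i\,\xi_{U_i}(HX_i^\perp,Q_i)$$
is a function of the outcome in (13).

Feed this measurement with the state $\rho_{\sigma,z}$, for any fixed $z$. Given $\tilde X_{\setminus j}$, the original systems are then in the product state $\bigotimes_i\rho_{\sigma,\,HX_i^\perp+s_iz/\sqrt\ell}$. The conditional characteristic function of $T_\ell$ at $t$ is therefore the product over $i$ of
$$\mathbb E_Q\sum_up_u\big(HX_i^\perp+s_iz/\sqrt\ell,\,Q\big)\exp\big(\mathrm is_it^T\xi_u(HX_i^\perp,Q)/\sqrt\ell\big).$$
Expand to second order, using $\sum_u\nabla p_u=0$ and $\sum_u\nabla^2p_u=0$. With $\bar F_i=\mathbb E_QF(HX_i^\perp,Q)$, this factor equals
$$1+\frac1\ell\Big(\mathrm it^T\bar F_iz-\frac12t^T\bar F_it\Big)+O(\ell^{-3/2}),$$
uniformly in $i$, $j$ and $X_i^\perp$.

We have $\|X_i^\perp-X_i\|=\|\tilde X_j\|/\sqrt\ell$. The Lipschitz bound and the law of large numbers thus give $\frac1\ell\sum_i\bar F_i\to\Omega$ in probability. By bounded convergence,
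$$T_\ell\Rightarrow\mathcal N(\Omega z,\Omega)\quad\text{for every }z.\tag{14}$$
This is the law of the outcome $Y$ of $\Lambda_\Omega$ on the same state.

*Step 4: Passing to the limit.* Let $[\cdot]$ be the orthogonal projection onto the range of $\Omega$, followed by a finite dyadic quantizer of that range. Let $\{\Lambda_{\ell,c}\}$ and $\{\Lambda_c\}$ be the finite POVMs with outcomes $[T_\ell]$ and $[Y]$. The cell boundaries are null sets for the limit in (14). Hence $\operatorname{tr}\rho_{\sigma,z}\Lambda_{\ell,c}\to\operatorname{tr}\rho_{\sigma,z}\Lambda_c$ for all $z$ and $c$.

The states $\rho_{\sigma,z}$ span a dense subspace of the trace class. Indeed, suppose $O$ is bounded and $\operatorname{tr}\rho_{\sigma,z}O=0$ for all $z$. Choose a pure covariance $\sigma_0\preceq\sigma$. The bounded continuous function $z\mapsto\operatorname{tr}\rho_{\sigma_0,z}O$ has a vanishing Gaussian convolution, so it vanishes. Coherent-state expectations determine an operator, so $O=0$.

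It follows that $\Lambda_{\ell,c}\to\Lambda_c$ weakly. Since $\sqrt\rho$ is Hilbert-Schmidt, $\sqrt\rho\Lambda_{\ell,c}\sqrt\rho\to\sqrt\rho\Lambda_c\sqrt\rho$ in trace norm. Lower semicontinuity gives $\liminf I([T_\ell];A')\ge I([Y];A')$. Dominated convergence gives $I([T_\ell];X)\to I([Y];X)\le I(Y;X)$. By (13) and Lemma 2(a),
$$r(Q,U)\ge\liminf_{\ell\to\infty}r([T_\ell])\ge I([Y];A')-I(Y;X).$$

Finally, refine the quantizer. The state $\omega_y$ is continuous in $y$, so $\omega_{[Y]}\to\omega_Y$ almost surely. Lower semicontinuity and Fatou's lemma give $\liminf I([Y];A')\ge I(Y;A')$. Thus $r(Q,U)\ge r(Y)=\varphi(\Omega)$. ∎

### D. Proof of the Converses of Proposition 1 and Theorem 1

Fix a code, and put $R_k=\frac1n\log L_k$ and $D_n=\frac1nh(X^n|J_{\mathcal K})$. The loss of any decoder is at least $\frac1n\sum_ih(X_i|J_{\mathcal K})\ge D_n$. So it suffices to bound $(R_1,\dots,R_K,D_n)$.

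The messages are independent given $X^n$. Also, $H(J_k)\ge I(J_k;A_k'^n)$ implies $H(J_k|X^n)\ge r_k(J_k)$. Therefore
$$\begin{aligned}n\sum_{k\in\mathcal S}R_k&\ge H(J_{\mathcal S}|J_{\mathcal S^c})=I(X^n;J_{\mathcal S}|J_{\mathcal S^c})+\sum_{k\in\mathcal S}H(J_k|X^n)\\&\ge h(X^n|J_{\mathcal S^c})-nD_n+\sum_{k\in\mathcal S}r_k(J_k).\end{aligned}\tag{15}$$

We single-letterize as in [4]. Let $i$ be uniform on $\{1,\dots,n\}$, and set $X=X_i$, $Q=(i,X_{\setminus i})$ and $U_k=J_k$. Then $Q$ is independent of $X$, and $U_k$ results from a POVM $M_k(Q)$ on the $i$th copy of $A_k$. Lemma 2(b) gives $r_k(J_k)\ge n\,r_k(Q,U_k)$. Since conditioning reduces entropy, $h(X^n|J_{\mathcal S^c})\ge n\,h(X|U_{\mathcal S^c},Q)$. So (15) implies (1) with $D=D_n$. This proves the converse of Proposition 1.

In the Gaussian model, first replace each element $M$ of agent $k$'s POVM by $(1-\delta)M+(\delta/L_k)I$. The rates do not change. The new $D_n$ tends to the old one as $\delta\to0$, because the message sets are finite. Proposition 2 now applies to each $M_k(Q)$ and gives $\Omega_k\in\mathcal F_k$ with
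$$r_k(Q,U_k)\ge\varphi_k(\Omega_k).\tag{16}$$

The score of the conditional density of $X$ given $(U_{\mathcal S^c},Q)$ is
$$-\Sigma^{-1}X+\sum_{k\in\mathcal S^c}H_k^T\xi_{k,U_k}(H_kX,Q).$$
Given $(X,Q)$, the terms of the sum are independent and have mean zero. The conditional Fisher information matrix is therefore $E_{\mathcal S^c}^{-1}$. As in [1], we use the inequality $h(X|V)\ge\frac12\log|2\pi e\,\mathbf J(X|V)^{-1}|$, where $\mathbf J(X|V)$ is the conditional Fisher information matrix [20], [5]. It gives
$$h(X|U_{\mathcal S^c},Q)\ge\tfrac12\log|2\pi e\,E_{\mathcal S^c}|.\tag{17}$$

Substituting (16) and (17) in (1) yields (4), with the same matrices for every $\mathcal S$. By Lemma 3, the set of tuples that satisfy (4) for some choice of matrices is closed. We may thus let $\delta\to0$ and take closures. ∎

### E. Proof of Proposition 3

We use the following theorem.

**Lemma 4** (Winter [6]). *Let $A$ be finite-dimensional, let $U$ be the outcome of a finite POVM, and let $\delta>0$. For all large $n$, there are a uniform seed $C$ on a finite set and, for each value of $C$, a POVM on $A^n$ with outcome $W\in\mathcal U^n$ such that:*

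- *each of these POVMs has at most $e^{n(I(U;A')+\delta)}$ nonzero elements;*
- *the joint state of $(W,A'^n)$, averaged over $C$, is within trace distance $\delta$ of that of $(U^n,A'^n)$.*

In the finite model we may assume that $Q$ is constant. To see this, approximate its law by a rational one and group letters into super-letters with a fixed schedule of values of $Q$.

Put
$$c_{\mathcal S}(U)=\mathsf D\Big(P_{U_{\mathcal K}}\,\Big\|\,P_{U_{\mathcal S^c}}\times\prod_{k\in\mathcal S}P_{U_k}\Big)=\sum_{k\in\mathcal S}I(U_k;X)-I(X;U_{\mathcal S}|U_{\mathcal S^c}),$$
where the equality uses independence given $X$. Then (5) reads
$$\sum_{k\in\mathcal S}R_k\ge\sum_{k\in\mathcal S}I(U_k;A_k')-c_{\mathcal S}(U).\tag{18}$$

*Step 1: Finite-dimensional systems and finite outcomes.* The source may be continuous in this step. Each agent applies Lemma 4 with its own independent seed $C_k$.

The source and the other agents' systems can be generated from $A_k'^n$, by measuring $\mathsf N$ on each copy and preparing states. So we can replace the ideal measurements by their simulations one agent at a time. The law of $(X^n,W_{\mathcal K})$ is then within $K\delta$ of that of $(X^n,U^n_{\mathcal K})$ in total variation.

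Since the seeds are independent,
$$H(W_{\mathcal S}|W_{\mathcal S^c},C_{\mathcal K})=\sum_{k\in\mathcal S}H(W_k|C_k)-c_{\mathcal S}\big((W_k,C_k)_{k\in\mathcal K}\big).$$
By data processing, the subtracted term is at least $c_{\mathcal S}(W)$. By continuity of entropy, $c_{\mathcal S}(W)\ge n\,c_{\mathcal S}(U)-O(n\delta)-O(1)$. Also, $H(W_k|C_k)\le n(I(U_k;A_k')+\delta)$. Hence (18) gives
$$\frac1nH(W_{\mathcal S}|W_{\mathcal S^c},C_{\mathcal K})\le\sum_{k\in\mathcal S}R_k+O(\delta)+O(1/n).$$

To remove the seeds, concatenate one block for each value of $C_{\mathcal K}$, in a fixed order. Repeating this super-block produces an i.i.d. classical source. Slepian-Wolf coding [21, Ch. 10] conveys it with vanishing error probability at rates $R_k+O(\delta)+O(1/n)$.

The decoder then applies a fixed single-letter rule to its reconstruction of $W_{\mathcal K}$. Suppose the loss of this rule is bounded in absolute value by a constant times $1+\|X\|^2$. Then the average loss converges to its value under the law of $(X,U_{\mathcal K})$. In the finite model, we use the posterior of $X$ mixed with a small uniform component. This proves the proposition for that model.

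*Step 2: Gaussian systems.* Let $Y_k$ be the outcome of $\Lambda_{\Omega_k}$. Choose finite quantizers so fine that $c_{\mathcal S}([Y])$ is close to $c_{\mathcal S}(Y)$ for every $\mathcal S$, and the error covariance of $\mathbb E[X\,|\,[Y_1],\dots,[Y_K]]$ is close to $E_{\mathcal K}$. Quantization does not increase $I(Y_k;A_k')$.

Next, let $\Pi$ project onto finitely many leading eigenvectors of the agent's average state $\rho$. The agent tests $\{\Pi,I-\Pi\}$ on each system and, on failure, replaces the system by an orthogonal flag state. The resulting system is finite-dimensional. On it we use the POVM $\{\Pi\Lambda_c\Pi\}$ plus a flag outcome, and we call the outcome $U_k$. As $\Pi$ increases to the support of $\rho$, the law of $(X,U_{\mathcal K})$ converges in total variation to that of $(X,[Y_1],\dots,[Y_K])$.

Because $\Pi$ commutes with $\rho$, the new conditional states on the purifying system are the old ones compressed by the corresponding projection, together with the flag. Let $B$ be the binary result of testing that projection on $A'$, with $B=1$ for success. The new information gain is
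$$H(B)+\Pr(B=1)\,I([Y];A'|B=1)\le H(B)+I([Y];A'),$$
and $H(B)\to0$.

So (18) holds for these finite systems up to an arbitrarily small error, and Step 1 applies. The decoder outputs the conditional mean $\hat X$ given the quantized outcomes, or $0$ if a flag occurs. The error covariance is then arbitrarily close to $E_{\mathcal K}$. The density $\mathcal N(\hat X,E_{\mathcal K})$ has logarithmic loss arbitrarily close to $\frac12\log|2\pi eE_{\mathcal K}|$. ∎

### F. Proof of Theorem 2 and Corollary 1

Put $D=\frac12\log\big((2\pi e)^{n_x}d\big)$. The inequalities of Theorem 2 are (4) for this $D$.

If a code has $|E^{(n)}|\le d$, then the maximum-entropy bound and concavity of $\log\det$ give
$$D_n\le\tfrac12\log|2\pi eE^{(n)}|\le D .$$
So Section V-D yields (4). Conversely, if (4) holds, Lemma 1 gives rescaled matrices that satisfy (5) and $|E_{\mathcal K}|\le d$. Proposition 3 then completes the proof of Theorem 2.

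For the corollary, use the real coordinates $\sqrt2(\operatorname{Re}X,\operatorname{Im}X)$. Then $\Sigma=PI_2$, $H_k=\sqrt{\eta_k}I_2$ and $\sigma_k=(N_k+\frac12)I_2$. The mean square error is $\frac12\operatorname{tr}E^{(n)}\ge|E^{(n)}|^{1/2}$. Hence the inequalities of Theorem 2 are necessary, with $d^2$ in place of $d$.

Their right sides are convex in $(\Omega_k)_{k\in\mathcal K}$ and invariant under a common rotation of all $\Omega_k$. Averaging over rotations, we may take $\Omega_k=w_kI_2$. This matrix lies in $\mathcal F_k$ exactly when $0\le w_k\le1/(N_k+1)$. Formula (12), with $\nu^2-\frac14=\bar N_k(\bar N_k+1)$, gives $\varphi_k(w_kI_2)=\phi_k(w_k)$. This proves that (6) is necessary.

For sufficiency, note that the rescaling in Lemma 1 keeps $E_{\mathcal K}$ proportional to $I_2$. Thus $\frac12\operatorname{tr}E_{\mathcal K}=|E_{\mathcal K}|^{1/2}\le d$.

Finally, let the agents be identical. Put $w=(1/d-1/P)/(K\eta)$, and take $K$ so large that $w\le1/(N+1)$. Use (6) with $\mathcal S=\emptyset$ and $\mathcal S=\mathcal K$. Since $\phi$ is convex and nondecreasing,
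$$\sum_kR_k\ge K\phi(w)+\log(P/d).$$
Equal rates with this sum satisfy (6) for every $\mathcal S$ when all $w_k=w$, by concavity of the logarithm. So the bound is the minimum sum rate. Since $\phi(0)=0$ and $\phi'(0)=\bar\Gamma$, letting $K\to\infty$ gives (7). ∎
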